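\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Int}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Subshifts on surfaces]{Shift equivalence modulo two and the realization of subshifts on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanchard, Franks and Fried studied which shifts of finite type are basic sets of surface diffeomorphisms, and found the restrictions on the zeta function modulo two. We give a finer necessary condition for a mixing shift, and prove it sufficient for all $n\times n$ matrices whose entries exceed a constant depending on $n$. This solves the problem for all sufficiently large powers of every mixing shift of finite type. Up to shift equivalence, the condition suffices for matrices of any size, provided the periodic point counts grow at a rate depending only on the degree of the reduced zeta function. Some largeness hypothesis is necessary.
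\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result is the following criterion for a shift of finite type to occur on a surface.

\begin{theorem}\label{main}
Let $A$ be a primitive integer matrix with spectral radius greater than $1$, and let $S$ be a closed connected surface.
\begin{enumerate}
\item If $X_A$ is conjugate to a basic set of an Axiom A diffeomorphism of $S$ with no cycles, then $A$ is admissible for some connected summand of $S$.
\item For each $n$ there is a constant $c(n)$ with the following property. If $A$ is $n\times n$, has all entries at least $c(n)$, and is admissible for $S$, then $X_A$ is conjugate to a basic set of a Smale diffeomorphism of $S$ whose other basic sets are periodic sinks and sources.
\end{enumerate}
\end{theorem}

Here $X_A$ is the edge shift of $A$. A Smale diffeomorphism satisfies Axiom A and strong transversality, and has a zero dimensional nonwandering set. It is structurally stable and has no cycles. Surfaces need not be orientable, and $S$ and the sphere count as summands of $S$.

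A bar denotes reduction modulo $2$. The \emph{invertible part} $M^\times$ of a square matrix $M$ over $\F$ is its restriction to its eventual image.

\begin{definition}\label{adm}
A square matrix $M$ over $\F$ is \emph{admissible for $S$} if $M^\times$ is similar to a block matrix
\[
\begin{pmatrix} M_Q&*&*\\0&M_S&*\\0&0&M_P\end{pmatrix}
\]
in which, for some permutations of nonempty finite sets $P$ and $Q$,
\begin{itemize}
\item $M_Q$ is the induced map on $\F^Q$ modulo the constant vectors;
\item $M_S$ is an isometry of the intersection form on $H_1(S;\F)$;
\item $M_P$ is the induced map on the vectors in $\F^P$ with sum zero.
\end{itemize}
Blocks may be empty. An integer matrix $A$ is admissible if $\bar A$ is.
\end{definition}

Admissibility for some surface is a finite check, because it forces $\dim H_1(S;\F)+|P|+|Q|-2$ to equal the size of $M^\times$.

The problem goes back to the early 1980s. In dimension three, every mixing shift of finite type is a basic set (see \cite{Franks}). Blanchard and Franks \cite{BlF} discovered that surfaces are different. Their obstruction concerns the polynomial $\det(I-t\bar A)$, which we call the \emph{reduced zeta function}: if its degree is odd, then it must vanish at $1$. Fried \cite{Fried} determined exactly which polynomials occur, and bounded from below the homology of a surface supporting a given mixing shift.

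These results say which polynomials belong to some shift on a surface. They leave open whether a given shift occurs. In that direction, Batterson \cite{Bat} showed that, subject to an Euler characteristic condition, prescribed shifts can be realized after passing to some power. See also \cite{BaSm,BL}.

Admissibility is not determined by the reduced zeta function (Example \ref{jordan}). It also tells us which of the large powers of a shift occur.

\begin{corollary}\label{eventual}
Let $\mathcal S$ be a class of closed connected surfaces which is closed under taking summands: for example the sphere alone, the orientable surfaces of genus at most $g$, or all surfaces. Let $A$ be as in Theorem \ref{main}.

For all sufficiently large $m$, the shift $X_{A^m}$ is conjugate to a basic set of a Smale diffeomorphism of a surface in $\mathcal S$ if and only if $A^m$ is admissible for a surface in $\mathcal S$. All sufficiently large powers occur if and only if $A$ is admissible for a surface in $\mathcal S$.
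\end{corollary}

Having large entries is a property of one presentation, and the constant $c(n)$ depends on its size. Our second theorem has an intrinsic hypothesis, which allows sparse matrices of any size and an arbitrarily small spectral gap. Its conclusion holds up to shift equivalence.

\begin{theorem}\label{uniform}
For each $d\ge0$ there is a constant $c'(d)$ with the following property. Let $A$ be a primitive integer matrix whose reduced zeta function has degree $d$, and suppose
\begin{equation}\label{growth}
\tr A\ge c'(d),\qquad \tr A^{k+1}\ge c'(d)\tr A^k\quad(k\ge1).
\end{equation}
If $A$ is admissible for $S$, then $A$ is shift equivalent to a primitive matrix $A'$ such that $X_{A'}$ is conjugate to a basic set of a Smale diffeomorphism of $S$.
\end{theorem}

In particular, this basic set has the same zeta function and dimension module as $X_A$. Condition \eqref{growth} holds whenever the diagonal entries of $A$ are at least $c'(d)$. Admissibility is an invariant of shift equivalence, so Theorem \ref{main}(1) supplies the converse, up to passing to a summand.

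We do not settle the problem for every matrix. Example \ref{small} is admissible for the sphere and occurs on no surface, so the largeness hypotheses cannot simply be dropped.

\section{Polynomial matrices and ribbon maps}

For the following facts see \cite{LM,BW}. If $A=UV$ and $A'=VU$ with $U,V$ over $\Z_+$, then $X_A$ and $X_{A'}$ are conjugate. State splitting is a special case. Primitive matrices $A,A'$ are shift equivalent if and only if the $\Z[t]$-modules $\cok(I-tA)$ and $\cok(I-tA')$ are isomorphic. The $\F[t]$-module $\cok(I-t\bar A)$ determines, and is determined by, the similarity class of $\bar A^\times$. We write $\rho$ for spectral radius.

A square matrix $Z$ over $t\Z_+[t]$ defines a graph, in which each monomial $t^m$ of $Z(i,j)$ contributes a chain of $m$ edges from $i$ to $j$. Its edge shift is $X_Z$. If $A'$ is the adjacency matrix of this graph, then $\cok(I-tA')\cong\cok(I-Z)$. Inequalities between polynomials or series are coefficientwise.

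Let $\Gamma\subset S$ be a finite connected graph whose complementary regions, or \emph{faces}, are open discs. Let $N$ be a regular neighborhood of $\Gamma$. Each edge has a \emph{cocore}, an arc across $N$ which meets $\Gamma$ once, in that edge. The cocores cut $N$ into discs, one for each vertex.

A \emph{ribbon map} is a diffeomorphism $f$ of $S$ such that $f(\Gamma)$ lies in $\Int N$ and is transverse to the cocores, with no vertex sent to a cocore. Orient the edges. The cocores crossed by $f(e)$ spell an edge path, the \emph{word} of $e$. The \emph{matrix} $B$ of $f$ counts in $B(e,e')$ the occurrences of $e'$, in either direction, in the word of $e$.

\begin{theorem}[Smale \cite{Smale}, Shub--Sullivan \cite{SS}; see \cite{Franks}]\label{fit}
A ribbon map with irreducible matrix $B$ is isotopic to a Smale diffeomorphism whose basic sets are periodic sinks, periodic sources, and one set conjugate to $X_B$.
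\end{theorem}

We say a shift is \emph{realized on $S$} if it is conjugate to such an $X_B$. Two standard modifications produce new ribbon maps on $S$.
\begin{itemize}
\item A \emph{zigzag} replaces a subword $\alpha$ by $\alpha\alpha^{-1}\alpha$. It is achieved by an isotopy supported near an arc of $f(e)$.
\item A \emph{subdivision} cuts some edges into pieces and replaces their cocores by close parallel copies. This rewrites every word in the new edges. The word of an old edge may then be shared among its pieces, in consecutive segments, in any way we like. For this we precompose $f$ with a diffeomorphism sliding points along the old edge. Zigzags may be inserted before the words are shared.
\end{itemize}
If there are no zigzags and the segments are nonempty unions of old letters, then a subdivision is a state splitting. An edge is \emph{completely subdivided} when it gets one piece for each letter of its word. Doing this to every edge gives the $2$-block presentation of $X_B$.

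From now on homology has coefficients in $\F$. A basic set $\Lambda$ of an Axiom A diffeomorphism $f$ with no cycles has a filtration pair. This consists of compact subsurfaces $N_0\subset\Int N_1$ with $f(N_i)\subset\Int N_i$, such that $\Lambda$ is the maximal invariant set in $N_1\setminus N_0$.

\begin{theorem}[Bowen--Franks \cite{BoF}]\label{bf}
If $\Lambda$ has index $1$ and is conjugate to $X_A$, then $f_*$ is nilpotent on $H_k(N_1,N_0)$ for $k\ne1$, and its invertible part on $H_1(N_1,N_0)$ is similar to $\bar A^\times$.
\end{theorem}

Finally, let $P,Q\subset S$ be disjoint nonempty finite sets. The exact sequences of pairs give a filtration
\begin{equation}\label{filt}
V_1\ \subset\ V_2=H_1(S\setminus Q)\ \subset\ V=H_1(S\setminus Q,P).
\end{equation}
Here $V_1$ is spanned by small loops around the points of $Q$, with the one relation that their sum is zero. Also $V_2/V_1=H_1(S)$, and the boundary map identifies $V/V_2$ with the vectors of sum zero in $\F^P$. Thus a homeomorphism of $(S,P,Q)$ acts on $V$ by a matrix admissible for $S$.

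\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We compactify an invariant neighborhood of the basic set, much as in the construction of its domain by Bonatti and Langevin \cite{BL}.

The basic set $\Lambda$ is infinite, so it has index $1$. Take a filtration pair, and set
\[
W=N_1\setminus\Int N_0,\qquad
U=\bigcup_{m\ge0}f^{-m}N_1\ \setminus\ \bigcap_{m\ge0}f^mN_0 .
\]
The set $U$ is open and invariant, and it contains $W$. Its components partition $\Lambda$ into finitely many clopen sets permuted by $f$. Since $\Lambda$ is mixing, it lies in one component $U_0$, which is invariant.

The pointed space $N_1/N_0$ is the wedge of the parts coming from $W\cap U_0$ and $W\setminus U_0$, and $f$ preserves each part. The compact set $W\setminus U_0$ contains no orbit, so a power of $f$ is constant on the second part. Therefore the conclusion of Theorem \ref{bf} holds for $(N_1\cap U_0,N_0\cap U_0)$.

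The surface $U_0$ has finite genus. By the classification of noncompact surfaces \cite{Richards}, adding its totally disconnected set of ends gives a closed surface $S'$. The map $f$ extends to a homeomorphism of $S'$. Since $W\cap U_0$ is compact, each end has a neighborhood in $U_0$ which is either inside $N_0$ or outside $N_1$. Let $P$ and $Q$ be the sets of ends of these two kinds. Clearly $f(P)\subset P$. Also $f(Q)\subset Q$, because $f^{-1}N_1\setminus\Int N_0$ is a compact subset of $U$. So both sets are invariant.

The sets $N_i'=(N_i\cap U_0)\cup P$ are compact subsurfaces of $S'$, with
\[
\bigcap_{m\ge0} f^mN_0'=P,\qquad \bigcup_{m\ge0} f^{-m}N_1'=S'\setminus Q .
\]
The first intersection is decreasing, so $P$ has no more components than $N_0'$. Hence $P$ is finite. The same argument for $f^{-1}$ shows that $Q$ is finite. The complement in $S'$ of a disc containing $P\cup Q$ embeds in $S$, so $S'$ is a summand of $S$.

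The map $f_*$ is nilpotent on $H_*(N_0',P)$, since a power of $f$ carries $N_0'$ into small disjoint discs around $P$. It is also nilpotent on the finite dimensional space $H_*(S'\setminus Q,N_1')$, since every compact subset of $S'\setminus Q$ is eventually carried into $N_1'$. Passing to invertible parts preserves exact sequences. It follows that the invertible part of $f_*$ on $H_k(N_1',N_0')$ is its action on $H_k(S'\setminus Q,P)$.

By excision and Theorem \ref{bf}, this last group vanishes for $k=0$ and $k=2$. Thus $P$ and $Q$ are nonempty. For $k=1$ the action is similar to $\bar A^\times$, which is therefore admissible for $S'$ by \eqref{filt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Proposition \ref{model} below gives an invertible matrix $\bar D$ over $\F$ and a ribbon map on $S$ with a positive $2n\times2n$ matrix $B$, such that
\[
\bar B=\bar D^{-1}\bar A\bar D\oplus0 .
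\]
For a given $n$ there are finitely many admissible pairs $(\bar A,S)$. Fix a choice for each, and let $b$ bound the entries of all the matrices $B$. Put $c(n)=2n(b+3)+4b$.

Lift $\bar D$ to a matrix $D$ with entries in $\{1,2\}$. It is invertible modulo $4$, so there is a matrix $R$ with entries in $\{b,\dots,b+3\}$ such that $DR\equiv A\pmod4$. Write $A=DR+4H$. The entries of $H$ are at least $b$, and
\[
A=\begin{pmatrix}D&2I\end{pmatrix}\begin{pmatrix}R\\2H\end{pmatrix},
\qquad
A':=\begin{pmatrix}R\\2H\end{pmatrix}\begin{pmatrix}D&2I\end{pmatrix}
=\begin{pmatrix}RD&2R\\2HD&4H\end{pmatrix}.
\]
Thus $X_A$ is conjugate to $X_{A'}$. Every entry of $A'$ is at least $b$, and $A'\equiv B\pmod2$, so $A'=B+2C$ with $C\ge0$. Since $B$ is positive, zigzags on single letters change its ribbon map into one with matrix $A'$. Theorem \ref{fit} finishes the proof.
\end{proof}

Corollary \ref{eventual} follows. Indeed, the entries of $A^m$ tend to infinity, powers of an admissible matrix are admissible, and $(\bar A^\times)^m=\bar A^\times$ for arbitrarily large $m$.

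\begin{proposition}\label{model}
Let $n\ge1$, and let $M$ be an $n\times n$ matrix over $\F$ which is admissible for $S$. Then there is a ribbon map on $S$ with $2n$ edges whose matrix reduces to $M'\oplus0$, with $M'$ similar to $M$. Moreover, every word contains every edge at least twice in each direction.
\end{proposition}

\begin{proof}
Take $P,Q$ from Definition \ref{adm}, and let $d$ be the size of $M^\times$. Choose $\Gamma\subset S$ with $|Q|$ faces and vertex set $P\sqcup P'$, where $|P'|=n-d$. By Euler's formula it has $n$ edges. Place one point of $Q$ in each face. Using its block form, regard $M^\times$ as an automorphism of the filtered space \eqref{filt}.

We first show that a diffeomorphism of $(S,P,Q)$ induces $M^\times$. Every isometry of $H_1(S;\F)$ is induced by a diffeomorphism. For orientable $S$ this is classical, and for nonorientable $S$ it is due to McCarthy and Pinkall \cite{MP}; see also \cite{GP}. After an isotopy, the diffeomorphism also induces the given permutations of $P$ and $Q$. So it suffices to realize the automorphisms which are trivial on the three graded pieces.

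Pushing $q\in Q$ around a loop $\alpha$ changes $x\in V_2$ by $x\cdot\alpha$ times the small loop around $q$. By Poincar\'e duality, products of these pushes realize on $V_2$ every automorphism trivial on $V_1$ and $V_2/V_1$. Pushing $p\in P$ around a loop $\alpha$ in $S\setminus Q$ changes $x\in V$ by $[\alpha]$ times the coefficient of $p$ in $\partial x$. Products of these realize every automorphism trivial on $V_2$ and $V/V_2$. This gives the diffeomorphism $f$.

Choose a function $\phi:P'\to P\cup P'$ whose induced map on $\F^{P\cup P'}/\F^P$ is the Jordan form of the nilpotent part of $M$. Isotope $f$ relative to $P\cup Q$ so that each $v\in P'$ is sent close to $\phi(v)$. Push $f(\Gamma)$ away from $Q$ into $N$, and put it in general position. This is a ribbon map. Its matrix modulo $2$ gives its action on $C_1(\Gamma)$, compatibly with the exact sequence
\[
0\to H_1(\Gamma,P)\to C_1(\Gamma)\to\F^{P\cup P'}/\F^P\to0 .
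\]
Here $H_1(\Gamma,P)=V$. The action is $M^\times$ on the left and the nilpotent part of $M$ on the right. So the matrix is similar to $M$. (Transposition does not affect similarity.)

Next attach $n$ pendant edges whose cocores lie outside the old $N$. Precompose $f$ with a diffeomorphism which fixes $\Gamma$ and makes these edges very short. This adds $n$ zero rows and columns to the matrix.

Finally, for each pair of edges $e,e'$, choose a small arc of $f(e)$, with all these arcs disjoint. By an isotopy of $S$ fixing $Q$ and the images of the vertices, carry each to a small arc crossing the cocore of $e'$ twice in each direction. Push the image graph back into $N$ and restore general position, without moving these arcs. Each $f(e)$ keeps its homotopy class in $S\setminus Q$ relative to its endpoints, so the matrix is unchanged modulo $2$.
\end{proof}

\begin{example}\label{jordan}
Let $\varphi=t^4+t+1$ and $\psi=t^4+t^3+1$ over $\F$. Their roots are the primitive $15$th roots of unity, and inversion exchanges the roots of $\varphi$ with those of $\psi$. With $C(\cdot)$ denoting the companion matrix, put
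\[
M_1=C(\varphi^2)\oplus C(\psi^2),\qquad M_2=C(\varphi^2)\oplus C(\psi)\oplus C(\psi).
\]
These have the same characteristic polynomial. The first is similar to the direct sum of a matrix and its inverse transpose, which is symplectic. So every lift of $M_1$ with large entries occurs on the orientable surface of genus $8$.

No primitive lift of $M_2$ occurs on any surface. A nonempty block $M_P$ or $M_Q$ would require a cycle of length divisible by $15$. This would contribute primitive cube roots of unity as eigenvalues, and $M_2$ has none. So admissibility would make $M_2$ an isometry of a nondegenerate form, hence similar to its inverse. Its elementary divisors show that it is not.
\end{example}

\begin{example}\label{small}
Let $A=I+\Pi$, with $\Pi$ the permutation matrix of a $4$-cycle. Then $A$ is primitive and $\bar A$ is nilpotent, so $A$ is admissible for the sphere.

Suppose $X_A$ were a basic set $\Lambda$ as in Theorem \ref{main}(1). In the proof of that theorem, $S'$ would be a sphere, $P$ an attracting fixed point and $Q$ a repelling fixed point. All other periodic points of $S'$ would lie in $\Lambda$. As $\tr A=\tr A^2=4$, the fixed points of $f^2$ in $\Lambda$ are four saddles fixed by $f$. Each has index $-1$ for $f^2$. The indices of $f^2$ then sum to $1+1-4=-2$, whereas its Lefschetz number is $2$. So $X_A$ occurs on no surface, and the same holds for every matrix shift equivalent to $A$.
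\end{example}

\section{Proof of Theorem \ref{uniform}}

If $A$ and $B$ have the same reduced zeta function, then the ratio $\det(I-tA)/\det(I-tB)$ lies in $1+2t\Z[[t]]$. Successive division gives unique integers $a_k$ such that
\begin{equation}\label{euler}
\det(I-tA)=\det(I-tB)\prod_{k\ge1}(1-2t^k)^{a_k}.
\end{equation}
Equivalently,
\begin{equation}\label{traces}
\tr A^m-\tr B^m=\sum_{k\mid m}k\,a_k\,2^{m/k}\qquad(m\ge1).
\end{equation}
Nonnegativity of the $a_k$ says that the surplus periodic orbits of $X_A$ can be counted off into horseshoes.

\begin{proposition}\label{inflate}
Let $B$ be the irreducible matrix of a ribbon map on $S$. Suppose two distinct edges each occur at least twice, unreversed, in their own words. Let $A$ be primitive, with $\rho(A)>\rho(B)$, with $\bar A^\times$ similar to $\bar B^\times$, and with all $a_k\ge0$ in \eqref{euler}. Then $A$ is shift equivalent to a primitive matrix whose shift is realized on $S$.
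\end{proposition}

\begin{proof}[Proof of Theorem \ref{uniform}]
Apply Proposition \ref{model} to $\bar A^\times\oplus(0)$ to get $B$. For a given $d$, finitely many $B$ suffice. Let $c=c'(d)\ge6$ be at least four times the sum of the entries of each of them. Then $\rho(A)\ge c>\rho(B)$, and $\tr B^m\le\frac14\tr A^m$ for all $m\ge1$.

Suppose $a_k\ge0$ for all $k<m$. For these $k$, \eqref{traces} and \eqref{growth} give $2ka_k\le\tr A^k\le c^{k-m}\tr A^m$. Since $m/k-1\le m-k$,
\[
2ma_m\ \ge\ \Big(\frac34-\sum_{j\ge1}(2/c)^j\Big)\tr A^m\ >\ 0 .
\]
By induction all $a_k\geq 0$, and Proposition \ref{inflate} applies.
\end{proof}

To prove Proposition \ref{inflate}, we create the short periodic orbits geometrically and put the remaining entropy into one power series. Such a division of a spectrum into a matrix part and a series part was used by Kim, Ormes and Roush \cite{KOR}. We then obtain the right module at the cost of a signed error, of high order and small norm, which is absorbed by positive terms. Boyle and Schmieding \cite{BS} use this technique to absorb nilpotent matrices over dense subrings of $\mathbb R$. Here the coefficients are integers, and the error must also be even.

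We need three lemmas. A path is \emph{unbordered} if no proper nonempty prefix is also a suffix. For example, this holds if its first edge occurs in it only once.

\begin{lemma}\label{triple}
Suppose $X_Z$ is realized on $S$, and the graph of $Z$ has an unbordered path of length $m$ from $i$ to $j$. If $Z'$ is obtained by adding $2t^m$ to $Z(i,j)$, then $X_{Z'}$ is realized on $S$.
\end{lemma}

\begin{proof}
For a clopen set $W$ in a shift $X$, let $X^W$ be the shift obtained by marking each visit to $W$, freely, with one of three colors. Let $W$ be the cylinder of the given path. Occurrences of the path cannot overlap. Replacing the occurrences of the second and third colors by the two new chains therefore gives a conjugacy $(X_Z)^W\to X_{Z'}$.

So it suffices to realize $(X_B)^W$ for a ribbon matrix $B$ and any clopen $W$. Shifting $W$ does not change the conjugacy class. After a shift and repeated complete subdivision of all edges, we may assume that $W$ is a union of states. Zigzag the entire word of each of these states. This triples the corresponding rows of $B$, and the resulting shift is $(X_B)^W$.
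\end{proof}

A transition of $X_B$ is an occurrence of a letter in a word. Call a periodic orbit \emph{untwisted} if it uses an even number of reversed letters in one period. Call a ribbon map \emph{$K$-marked} if its matrix is irreducible, it has an edge $o$ with $B(o,o)\ge2$, and for each $k\le K$ it has an untwisted orbit of least period $k$ avoiding $o$.

\begin{lemma}\label{horse}
Let $B$ be the matrix of a $K$-marked ribbon map on $S$, and let $k\le K$. There is $R\in\Z[t]$ with the following property. For every $\ell>K$ there is a $K$-marked ribbon map on $S$, with at least $\ell$ edges, whose matrix $B'$ has $(\bar B')^\times$ similar to $\bar B^\times$ and
\[
\det(I-tB')=(1-2t^k)\det(I-tB)+t^{k(\ell+1)}R .
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the marked orbit of period $k$. Completely subdivide the edges visited by $\gamma$, and do this $k$ times. Now $\gamma$ visits $k$ distinct edges $e_0,\dots,e_{k-1}$. As $\gamma$ is untwisted, we can orient them so that all its transitions are unreversed. For $i=k-2,\dots,0$ in turn, cut $e_i$ into at most three pieces, so that the piece on $\gamma$ has word exactly $e_{i+1}$, and rename that piece $e_i$. The words are now
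\[
e_i\mapsto e_{i+1}\quad(i<k-1),\qquad e_{k-1}\mapsto\alpha\,e_0\,\beta .
\]
By irreducibility $\alpha$ or $\beta$ is nonempty. Reversing all the $e_i$ if necessary, assume $\beta$ is nonempty. So far we have only split states other than $o$, and we keep the name $B$.

Replace each $e_i$ by a path $c_iu_iv_iw_{i,\ell}\cdots w_{i,1}$. For $i<k-1$, send each piece to the corresponding piece of $e_{i+1}$. For the pieces of $e_{k-1}$ use the words
\begin{gather*}
c\mapsto\alpha\,cuv,\qquad u\mapsto v^{-1}u^{-1},\qquad v\mapsto uv\,w_\ell,\\
w_j\mapsto w_{j-1}\quad(j>1),\qquad w_1\mapsto\beta,
\end{gather*}
where the pieces on the right belong to $e_0$. In order, these words spell $\alpha e_0\beta$ with a zigzag on $uv$. So they define a ribbon map. Its matrix $B'$ is irreducible: every piece leads to a whole old edge in $\beta$, and a whole old edge leads to every other.

The orbit $\gamma$ persists in the $c_i$. Any other marked orbit follows $\gamma$ for at most $K$ circuits at a time, and then leaves by a letter of $\alpha$ or $\beta$. Lift such a run to the pieces $c$ in the first case and to the pieces $w$ in the second. This preserves periods and signs, so the new map is $K$-marked.

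Let $B'$ act on the free abelian group on the edges, sending an edge to the unsigned sum of the letters of its word. Take as a basis the old edges, each the sum of its pieces, together with the $u_i,v_i,w_{i,j}$. On the old edges $B'$ acts as $B$, except that the image of $e_{k-1}$ gains $2(u_0+v_0)$. Put $z=t^k$. The diagonal block of $I-tB'$ on the other basis elements has determinant $1-2z$. Hence $\bar B'$ is block triangular, with blocks $\bar B$ and a nilpotent matrix.

Let $[\beta]$ be the sum of the letters of $\beta$. The relations in the rows of that block give $w_{0,\ell}=z^\ell[\beta]$, and then
\[
(1-2z)(u_0+v_0)=z^{\ell+1}[\beta].
\]
So the Schur complement of the block is $I-tB$ with $2tz^{\ell+1}[\beta]/(1-2z)$ subtracted from row $e_{k-1}$. Linearity of the determinant in this row gives the formula, with $R$ independent of $\ell$.
\end{proof}

For a real series $g=\sum g_mt^m$ put $\|g\|_r=\sum|g_m|r^m$. For a matrix take the maximum over its entries. For $0<r<1$, let $\OO_r$ be the ring of integer series of finite norm. Polynomials are dense in it, and an element of norm less than $r^m$ is divisible by $t^m$. Write $\El_\nu$ for the group generated by the $\nu\times\nu$ elementary matrices $e_{ij}(a)$. By Whitehead's lemma it contains the diagonal matrices of determinant $1$.

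\begin{lemma}\label{approx}
Let $0<r<1/2$ and $\nu\ge3$. Let $M_0$ be a $\nu\times\nu$ matrix over $\Z[t]$, and let $M=UM_0V$ with $U,V\in\El_\nu(\OO_r)$. Suppose $\bar M$ is a polynomial matrix, $\det\bar M(0)=1$, and $\cok\bar M\cong\cok\bar M_0$ over $\F[t]$. Then there are $U',V'\in\El_\nu(\Z[t])$ such that $U'M_0V'-M$ has even coefficients and arbitrarily small norm.
\end{lemma}

\begin{proof}
(a) \emph{If $g\in\El_\nu(\OO_r)$ and $\bar g=I$, then $g$ is a limit of elements of $\El_\nu(\Z[t])$ which reduce to $I$.}

Reduction maps $\OO_r$ onto $\F[[t]]$, with kernel $2\OO_r$. Since $r<1/2$, the lift of a unit with coefficients in $\{0,1\}$ is a unit. We use Stein's theorem \cite{Stein} that, over a commutative local ring, the kernel of the map from the Steinberg group $\St_\nu$ to $\El_\nu$ is generated by the Steinberg symbols of pairs of units.

Lift $g$ to $\St_\nu(\OO_r)$. Its image in $\St_\nu(\F[[t]])$ is a product of symbols. These lift to symbols over $\OO_r$, which are trivial in $\El_\nu(\OO_r)$. So $g$ has a lift in the kernel of $\St_\nu(\OO_r)\to\St_\nu(\F[[t]])$. By the presentation of the Steinberg group, this kernel is normally generated by the generators with entries in $2\OO_r$. Thus $g$ is a product of $\El_\nu(\OO_r)$-conjugates of matrices $e_{ij}(2a)$. Truncating all the series in this expression proves (a).

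(b) \emph{If $U\in\El_\nu(\OO_r)$ and $\bar U_j\in\SL_\nu(\F[t])$ converge $t$-adically to $\bar U$, then the $\bar U_j$ have lifts in $\El_\nu(\Z[t])$ converging in norm to $U$.}

For large $j$, factor $\bar U^{-1}\bar U_j$ over $\F[[t]]$ into lower unitriangular, diagonal and upper unitriangular matrices. All three tend $t$-adically to $I$. Lift their entries with coefficients in $\{0,1\}$, except for the last entry of the diagonal factor, which is chosen to make the determinant $1$. The product $H_j$ of the lifts lies in $\El_\nu(\OO_r)$ and tends to $I$ in norm. As $\F[t]$ is Euclidean, $\bar U_j$ has some lift $U_j^0\in\El_\nu(\Z[t])$. Apply (a) to $(U_j^0)^{-1}UH_j$, and multiply the approximations by $U_j^0$. This gives lifts of $\bar U_j$ arbitrarily close to $UH_j$.

(c) By the Smith normal form over $\F[t]$, we may multiply $M_0$ on both sides by elements of $\El_\nu(\Z[t])$ and assume $\bar M_0=\bar M$. Then $\bar U\bar M\bar V=\bar M$. Let $\delta=\det\bar M$. The ideal $\delta\F[t]$ is dense in $\F[[t]]$. Approximating the elementary factors of $\bar V$, we obtain $\bar V_j\in\SL_\nu(\F[t])$ which are congruent to $I$ modulo $\delta$ and converge to $\bar V$. The matrices $\bar U_j=\bar M\bar V_j^{-1}\bar M^{-1}$ are then polynomial, have determinant $1$, and converge to $\bar U$. Also $\bar U_j\bar M\bar V_j=\bar M$. Lift both sequences by (b).
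\end{proof}

\begin{proof}[Proof of Proposition \ref{inflate}]
Put $\lambda=\rho(A)$ and $p=\det(I-tA)$. Choose $\theta<\lambda$ larger than $\rho(B)$, than $\sqrt\lambda$, than the moduli of the other eigenvalues of $A$, and than the spectral radii of its proper principal submatrices. Note that $\theta>2$. Fix $s$ with $1/\lambda<s<1/\theta$. Let $K$ be large and $q=K+1$. Implied constants below do not depend on $K$.

\medskip\noindent\emph{Step 1: the short orbits.}
Let $\Delta_K=\det(I-tB)\prod_{k\le K}(1-2t^k)^{a_k}$. Then
\[
\frac p{\Delta_K}=\exp\Big(-\sum_{m>K}\frac{\tau_m}{m}t^m\Big),\qquad
\tau_m=\tr A^m-\tr B^m-\sum_{k\mid m,\ k\le K}ka_k2^{m/k}.
\]
By \eqref{traces}, $ka_k=O(\lambda^k)$. For $1\le k\le m/2$, convexity in $k$ gives $\lambda^k2^{m/k}\le\max(\lambda2^m,4\lambda^{m/2})$. Therefore $\tau_m=\lambda^m+O(\theta^m)$.

The given ribbon map is $K$-marked. Take one of the two special edges as $o$, and use the two unreversed loops at the other to form the orbits. Apply Lemma \ref{horse} $a_k$ times for each $k\le K$, with large values of $\ell$. We get an irreducible ribbon matrix $B_K$, larger in size than $A$, with $B_K(o,o)\ge2$ and $\bar B_K^\times$ similar to $\bar A^\times$. Its polynomial $\Delta=\det(I-tB_K)$ is as close as we like to $\Delta_K$ in $\|\cdot\|_{1/\theta}$.

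The polynomial $\Delta_K$ has no zeros in $|t|\le1/\theta$. So we can arrange that $\rho(B_K)<\theta$ and
\begin{equation}\label{ratio}
\frac p\Delta=\Phi(\lambda t)(1+\eta),\qquad \Phi(x)=\exp\Big(-\sum_{m>K}\frac{x^m}m\Big),
\end{equation}
where $\eta$ is divisible by $t^q$ and $\|\eta\|_s=O((\theta s)^K)$.

\medskip\noindent\emph{Step 2: a nonnegative series.}
Write $\Phi=(1-x)\Psi$, with $\Psi=\exp(\sum_{m\le K}x^m/m)$. The coefficients of $\Psi$ are nonnegative, and equal $1$ through degree $K$. Differentiation gives $\Phi'=-x^K\Psi$. Thus $F=1-\Phi$ is nonnegative and divisible by $x^q$, with coefficient $1/m$ in degree $m$ for $q\le m<2q$.

Set
\[
b=\lfloor\lambda^q/(16q)\rfloor,\qquad r=b^{-1/q}.
\]
For large $K$ we have $16q\le(\lambda r)^q\le17q$ and $1/\lambda<r<s$. In particular,
\begin{equation}\label{supply}
[t^m]\,F(\lambda t)\ \ge\ 8r^{-m}\qquad(q\le m<2q).
\end{equation}
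Splitting the following sum at $q/2$, and using $\lambda r-1\ge\log(16q)/q$, we get
\[
\sum_{m\le K}\frac{(\lambda r)^m}{m}\ \le\ \sqrt{17q}\,(1+\log q)+\frac{34}{\lambda r-1}\ =\ o(q).
\]
Hence $\|\Phi(\lambda t)\|_r\le e^{o(q)}$. By \eqref{ratio}, $\|1-p/\Delta-F(\lambda t)\|_r\to0$ as $K\to\infty$. Now put
\[
h_0=1-p/\Delta-2t^q\,(I-tB_K)^{-1}(o,o).
\]
This series is divisible by $t^q$. As $B_K^m(o,o)\le\theta^m$, its last term has norm at most $2s^q/(1-\theta s)$. Fix $K$ so large that $\|h_0-F(\lambda t)\|_r<1/2$.

For $q\le m<2q$ choose an even integer $\pi_m\in[r^{-m},2r^{-m}]$, and put $\sigma=\sum_{q\le m<2q}\pi_mt^m$. Extend the sequence by $\pi_{m+q}=b\pi_m$. Since $b=r^{-q}$, we have $\pi_m\ge r^{-m}$ for all $m\ge q$.

\medskip\noindent\emph{Step 3: a family of realized matrices.}
Let $\Sigma$ index $B_K$, and let $e$ be the coordinate column vector of $o$. At each $i\in\Sigma$ there are distinct first return loops $\xi,\xi'$, and the paths $\xi^m\xi'$ are unbordered. Choose one of large length $T_i$, and put
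\[
G=tB_K+\operatorname{diag}(2t^{T_i}).
\]
The two loops at $o$ also give an unbordered closed path of length $q$. By Lemma \ref{triple}, the matrix obtained by adding $2t^q$ to $G(o,o)$ is realized on $S$. Name the last interior vertices of the two new chains $1$ and $2$. The same graph is then presented on $\Sigma\sqcup\{1,2\}$ by
\[
Z_0=\begin{pmatrix}G&t^{q-1}e&t^{q-1}e\\ te^{\top}&0&0\\ te^{\top}&0&0\end{pmatrix}.
\]

If $T\ge q$ is large enough, then between any two of these states there are unbordered paths of every length at least $T$. From $i\in\Sigma$, begin with a new loop of length $T_i$. From $1$ or $2$, begin with the edge to $o$. Then continue in the primitive graph of $B_K$, finishing if necessary with the chain into $1$ or $2$. The first edge is never repeated. By using a loop at $o$, we get such paths of every length at least $q$ from $\{1,2\}$ to $\{o,1,2\}$. Repeated use of Lemma \ref{triple} gives the following.

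\begin{itemize}
\item[$(*)$] Let $C\ge0$ be a matrix over $\Z[t]$. Suppose its entries in positions $\{1,2\}\times\{o,1,2\}$ are divisible by $t^q$, and all other entries are divisible by $t^T$. Then $X_{Z_0+2C}$ is realized on $S$.
\end{itemize}

\noindent\emph{Step 4: the right module.}
Let $\one$ be the column of ones indexed by $\Sigma$. Define
\begin{gather*}
x=2te^{\top}+2t^T\one^{\top},\qquad y=t^{q-1}e+t^T\sigma\one,\\
h=1-\frac p{\det(I-G)}-x(I-G)^{-1}y,\qquad
Z=\begin{pmatrix}G&y\\x&h\end{pmatrix}.
\end{gather*}
Then $\det(I-Z)=p$. As the $T_i$ and $T$ tend to infinity, $h\to h_0$ in $\OO_r$. Fix them so large that $(*)$ holds, $\rho(G(r))<1$, $h$ is divisible by $t^q$, and $\|h-F(\lambda t)\|_r<1/2$.

The row $x$ is even and $\det(I-G)\equiv p\pmod2$, so $h$ is even. Thus $I-\bar Z$ is a polynomial matrix, and its cokernel is $\cok(I-t\bar B_K)\cong\cok(I-t\bar A)$.

Let $\nu$ be the size of $Z$, and let $M_0=I\oplus(I-tA)$ have size $\nu$. For both $M_0$ and $I-Z$, the leading principal submatrices of size less than $\nu$ are invertible over $\OO_r$, by geometric series. Gaussian elimination and Whitehead's lemma show that both matrices are $\El_\nu(\OO_r)$-equivalent to $\operatorname{diag}(1,\dots,1,p)$. Lemma \ref{approx} therefore gives a polynomial matrix $Z'=Z+E$ such that
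\[
\cok(I-Z')\cong\cok(I-tA),\qquad E\equiv0\pmod 2,\qquad\|E\|_r<r^{2T+2q}.
\]

Write $G',y',x',h'$ for the blocks of $Z'$. Put $w=te^{\top}+2t^T\one^{\top}$, and split the last state:
\[
Z''=\begin{pmatrix}G'&y'&y'\\ x'-w&h'-2bt^q&h'-2bt^q\\ w&2bt^q&2bt^q\end{pmatrix}.
\]
Index this by $\Sigma\sqcup\{1,2\}$. In $I-Z''$, subtract column $1$ from column $2$, and then add row $2$ to row $1$. The result is block triangular, with diagonal blocks $I-Z'$ and $(1)$. So $\cok(I-Z'')\cong\cok(I-tA)$.

\medskip\noindent\emph{Step 5: restoring nonnegativity.}
Choose $L>2$ such that $Lq$ exceeds the degrees of $Z',G,x$ and $y$. Put
\[
\pi=\sum_{q\le m<Lq}\pi_mt^m,\qquad\omega=\sigma+(2bt^q-1)\pi .
\]
By the recursion for $\pi_m$, we have $\omega\ge0$, and its coefficient in degree $m$ is $\pi_m$ for $2q\le m<Lq$.

In $I-Z''$, add $\pi$ times row $2$ to row $1$, and add $t^T\pi$ times row $2$ to each row in $\Sigma$. Call the result $I-Z'''$. The cokernel is unchanged. The matrix $Z'''-Z_0$ is even, and its entries have the divisibility required in $(*)$. We check that it is nonnegative. This is clear in row $2$.

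In the positions $\Sigma\times\Sigma$, $\Sigma\times\{1,2\}$ and $\{1\}\times\Sigma$, an entry of $Z'''-Z_0$ is at least an entry of $E$ plus, respectively,
\[
2t^{2T}\pi,\qquad t^T\omega,\qquad 2t^T\pi .
\]
These three polynomials are nonnegative, and their coefficients in degree $m$ are at least $r^{2T-m}$ for $2T+2q\le m<Lq$. The relevant entries of $E$ are supported in that range, with coefficients of modulus less than $r^{2T-m}$. So these entries of $Z'''-Z_0$ are nonnegative.

The entries in positions $(1,1)$ and $(1,2)$ are at least
\[
h'-2bt^q-\sigma+\omega .
\]
This polynomial is divisible by $t^q$. Since $\|h'-F(\lambda t)\|_r<1$, the coefficients of $h'$ and $F(\lambda t)$ in degree $m$ differ by less than $r^{-m}$. There are three ranges.
\begin{itemize}
\item For $q\le m<2q$, the coefficient is at least $(8-1-2-2)r^{-m}$, by \eqref{supply}.
\item For $2q\le m<Lq$, it is at least $\pi_m-r^{-m}\ge0$, since $F\ge0$.
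\item For $m\ge Lq$, only $\omega$ contributes.
\end{itemize}

By $(*)$, the shift $X_{Z'''}$ is realized on $S$. Its graph is irreducible and has a loop, so its adjacency matrix $A'$ is primitive. Finally $\cok(I-tA')\cong\cok(I-tA)$, so $A'$ is shift equivalent to $A$.
\end{proof}

\section{Reflections on the realization problem}

What is left of the problem of Blanchard, Franks and Fried?

Among the nonnegative integer matrices of any fixed size, Theorem \ref{main} decides it on a set of density one. It also shows that there is no further obstruction depending only on $\bar A$, since every admissible matrix over $\F$ has lifts which occur.

The remaining obstructions must involve the integer matrix itself, as the one in Example \ref{small} does. The proof of Theorem \ref{main}(1) attaches to a basic set a mapping class of $(S',P,Q)$, and the shift has to accommodate the entropy and periodic orbits forced by that class. We have no criterion for this when the entropy is small or the periodic orbits are few.

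Two narrower questions also remain. We do not know whether $c(n)$ and $c'(d)$ can be replaced by absolute constants. And we have not proved that shift equivalence can be replaced by conjugacy in Theorem \ref{uniform}. For mixing shifts in general the two relations differ \cite{KR}; for recent work on conjugacy, which is not used here, see \cite{Dec}.

\begin{thebibliography}{99}

\bibitem{Bat} S. Batterson, \emph{Constructing Smale diffeomorphisms on compact surfaces}, Trans. Amer. Math. Soc. 257 (1980), 237--245.

\bibitem{BaSm} S. Batterson and J. Smillie, \emph{Smale diffeomorphisms and surface topology}, Ergodic Theory Dynam. Systems 5 (1985), no.~4.

\bibitem{BlF} P. Blanchard and J. Franks, \emph{An obstruction to the existence of certain dynamics in surface diffeomorphisms}, Ergodic Theory Dynam. Systems 1 (1981), 255--260.

\bibitem{BL} C. Bonatti and R. Langevin, with E. Jeandenans, \emph{Diff\'eomorphismes de Smale des surfaces}, Ast\'erisque 250 (1998).

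\bibitem{BoF} R. Bowen and J. Franks, \emph{Homology for zero-dimensional nonwandering sets}, Ann. of Math. 106 (1977), 73--92.

\bibitem{BS} M. Boyle and S. Schmieding, \emph{Strong shift equivalence and the generalized spectral conjecture for nonnegative matrices}, Linear Algebra Appl., doi:10.1016/j.laa.2015.06.004.

\bibitem{BW} M. Boyle and J. Wagoner, \emph{Positive algebraic K-theory and shifts of finite type}, in Modern Dynamical Systems and Applications, Cambridge Univ. Press, 2004.

\bibitem{Dec} \emph{Conjugacy for mixing subshifts of finite type is decidable}, preprint, arXiv:2612.45226.

\bibitem{Franks} J. Franks, \emph{Homology and Dynamical Systems}, CBMS Regional Conference Series 49, Amer. Math. Soc., 1982.

\bibitem{Fried} D. Fried, \emph{Subshifts on surfaces}, Ergodic Theory Dynam. Systems 2 (1982), 15--21.

\bibitem{GP} S. Gadgil and D. Pancholi, \emph{Homeomorphisms and the homology of non-orientable surfaces}, Proc. Indian Acad. Sci. Math. Sci. 115 (2005), 251--257.

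\bibitem{KOR} K. H. Kim, N. Ormes and F. Roush, \emph{The spectra of nonnegative integer matrices via formal power series}, J. Amer. Math. Soc. 13 (2000), 773--806.

\bibitem{KR} K. H. Kim and F. Roush, \emph{The Williams conjecture is false for irreducible subshifts}, Ann. of Math. 149 (1999), 545--558.

\bibitem{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge Univ. Press, 1995.

\bibitem{MP} J. McCarthy and U. Pinkall, \emph{Representing homology automorphisms of nonorientable surfaces}, Max-Planck-Institut preprint, 1985.

\bibitem{Richards} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963), 259--269.

\bibitem{SS} M. Shub and D. Sullivan, \emph{Homology theory and dynamical systems}, Topology 14 (1975), 109--132.

\bibitem{Smale} S. Smale, \emph{Stability and isotopy in discrete dynamical systems}, in Dynamical Systems (Salvador, 1971), Academic Press, 1973, 527--530.

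\bibitem{Stein} M. R. Stein, \emph{Surjective stability in dimension $0$ for $K_2$ and related functors}, Trans. Amer. Math. Soc. 178 (1973), 165--191.

\end{thebibliography}
\end{document}
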